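# Quasi-periodic solutions of fully nonlinear forced Airy equations: the sharp Gevrey threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Berti and Montalto constructed quasi-periodic solutions of
$$u_t+u_{xxx}+\varepsilon f(\omega t,x,u,u_x,u_{xx},u_{xxx})=0$$
under algebraic conditions on the dependence of $f$ on $u_{xx}$. We remove these conditions for all $f$ of Gevrey class $s\le 3/2$, in particular for all analytic $f$. We show that they cannot be removed in any Gevrey class $s>3/2$, hence not in $C^\infty$. For dispersion of any odd order $d\ge3$ the threshold is $d/(d-1)$, endpoint included. We also replace the Diophantine condition by the optimal arithmetic condition. For reversible third-order equations we give a necessary and sufficient condition for linear stability.

## 1. Introduction and results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\nu\ge1$, and let $d\ge3$ be odd. For a real function $f(\varphi,x,z_0,\dots,z_d)$ write $f[u]=f(\varphi,x,u,\partial_xu,\dots,\partial_x^du)$. Quasi-periodic solutions $u(\omega t,x)$ of the forced Airy equation of order $d$ are given by solutions $u:\mathbb T^{\nu+1}\to\mathbb R$ of
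$$\omega\cdot\partial_\varphi u+\partial_x^du+\varepsilon f[u]=0,\qquad \omega=\lambda\bar\omega,\quad \lambda\in\Lambda=[\tfrac12,\tfrac32].\tag{1.1}$$
The vector $\bar\omega\in\mathbb R^\nu$ is fixed. We call $f$ *reversible* if
$$f(-\varphi,-x,z_0,-z_1,\dots,(-1)^dz_d)=-f(\varphi,x,z_0,\dots,z_d).$$
We write $\mathsf M$ for the mean over all angles and $\mathsf M_x$ for the mean in $x$.

### Known results

Baldi, Berti and Montalto [2, Theorems 1.1–1.3] treat $d=3$, Diophantine $\bar\omega$, and $f\in C^q$ with $q$ large. They solve (1.1) for a set of $\lambda$ of asymptotically full measure when $f$ is reversible or a total $x$-derivative, **and** one of the following holds:

- **(F)** $f_{z_2}=0$;
- **(Q)** $f_{z_3z_3}=0$ and $f_{z_2}=c(\varphi)\,(f_{z_3x}+z_1f_{z_3z_0}+z_2f_{z_3z_1}+z_3f_{z_3z_2})$ for some function $c$.

Hamiltonian nonlinearities satisfy (Q). In the Hamiltonian and reversible cases the solutions are linearly stable. Conditions (F) and (Q) exclude a term $p(\varphi)\partial_{xx}$ from the reduced linearized operator. The case where $p$ changes sign is called pathological in [2, §1.2] and is not treated. The linearized equation then alternates between forward and backward diffusion; see Ambrose and Wright [1] for the role of this term in the Cauchy problem.

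Later work covers autonomous quasi-linear KdV equations [3, 9], large tori [4], a forced fifth-order equation [14], and analytic almost-periodic forcing [6]. All these equations are Hamiltonian, so the term $p(\varphi)\partial_x^{d-1}$ is absent. Fully nonlinear reversible Schrödinger equations are treated in [8], also under structural hypotheses. I know of no earlier nonlinear existence theorem that allows a sign-changing $p$.

### New results

Let $G^s$ be the Gevrey class: on each compact set, $|\partial^\beta f|\le C^{|\beta|+1}(\beta!)^s$. Analytic functions belong to every $G^s$ with $s\ge1$. We use the arithmetic condition
$$\inf_{l\in\mathbb Z^\nu\setminus\{0\}}|\bar\omega\cdot l|\,e^{\eta|l|^{1/s}}>0\quad\text{for every }\eta>0.\tag{$A_s$}$$
It holds for all Diophantine vectors and, when $\nu\geq2$, for many Liouville vectors.

**Theorem 1 (existence).** *Let $1<s\le d/(d-1)$, let $\bar\omega$ satisfy $(A_s)$, let $f\in G^s(\mathbb T^{\nu+1}\times\mathbb R^{d+1})$, and let $u_*\in\mathbb R$. Assume one of the following:*

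- *(a) $f$ is reversible;*
- *(b) $\mathsf Mf[u]=0$ for all smooth $u$, as happens when $f[u]$ is a total $x$-derivative;*
- *(c) $u_*$ is a simple zero of $z_0\mapsto\mathsf Mf(\cdot,\cdot,z_0,0,\dots,0)$.*

*Then there are $\delta,\sigma,C>0$ with the following property. For $0<\gamma\le\frac14$ and $0<\varepsilon\le\delta\gamma$ there is a closed set $\mathcal C\subset\Lambda$ with $|\Lambda\setminus\mathcal C|\le C\gamma$ such that, for every $\lambda\in\mathcal C$, equation (1.1) has a real solution $u\in G^s$ with*
$$\sum_{\xi\in\mathbb Z^{\nu+1}}\big|\widehat{(u-u_*)}(\xi)\big|\,e^{\sigma|\xi|^{1/s}}\le C\varepsilon/\gamma .$$
*In case (a), $u(-\varphi,-x)=u(\varphi,x)$.*

*For a completely arbitrary $f\in G^s$ the same conclusion holds, with $\mathsf Mu=u_*$, if the right side of (1.1) is replaced by a suitable constant depending on $\lambda$ and $\varepsilon$.*

Taking $\gamma=\sqrt\varepsilon$ gives $|\mathcal C|\to1$ and $u\to u_*$ as $\varepsilon\to0$. Hypotheses (a)–(c) serve only to solve the scalar equation $\mathsf Mf[u]=0$. Some such hypothesis is needed, as $f\equiv1$ shows. Case (c) requires no symmetry and no conservation law.

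**Theorem 2 (sharpness).**

*(i) Let $\bar\omega_1\ne0$. There is a real odd function $g(\varphi_1,x)$ with $\mathsf M_xg=0$, belonging to $G^s$ for every $s>d/(d-1)$, such that for*
$$f=\sin(\varphi_1)\,z_{d-1}-g(\varphi_1,x)$$
*equation (1.1) has no distribution solution for any $\varepsilon>0$ and any $\lambda\in\Lambda$. This $f$ is reversible and is a total $x$-derivative.*

*(ii) If $(A_s)$ fails, there is a reversible $f\in G^s$ for which (1.1) has no distribution solution for any $\varepsilon>0$ and any $\lambda\in\Lambda$.*

**Theorem 3 (stability).** *Let $u$ be the solution constructed in Theorem 1. The equation linearized at $u$ can be transformed into*
$$\dot v_j+\big(\mu_j+(\omega\cdot\partial_\varphi B_j)(\omega t)\big)v_j=0,\qquad j\in\mathbb Z,\tag{1.2}$$
*with $\mu_j\in\mathbb C$ and $B_j\in G^s(\mathbb T^\nu)$. The transformation consists of a quasi-periodic change of time and a quasi-periodic family of isomorphisms of each $H^r(\mathbb T)$, $r\ge0$, uniformly bounded together with their inverses.*

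*In case (a) all $\mu_j$ are purely imaginary. If moreover $d=3$, then $u$ is linearly stable if and only if*
$$\int_{\mathbb T}\frac{f_{z_2}[u]}{1+\varepsilon f_{z_3}[u]}\,dx=0\quad\text{for all }\varphi\in\mathbb T^\nu .\tag{1.3}$$

Here linear stability means that $\|h(t)\|_{H^r}\le C_r\|h(t_0)\|_{H^r}$ for all $r\ge0$, all $t,t_0$, and all smooth solutions $h$ of the linearized equation. Each of (F) and (Q) implies (1.3), see [2, §1.2].

Theorem 1 assumes more regularity than [2], so it does not replace [2] for finitely differentiable $f$ satisfying (F) or (Q). Theorem 2 shows that its regularity assumption is the best possible in the Gevrey scale once (F) and (Q) are dropped.

### Method and credits

Removing $p(\varphi)\partial_x^{d-1}$ multiplies the $j$-th spatial mode by a factor as large as $e^{C\varepsilon|j|^{d-1}}$. This is unbounded even on analytic functions. However, that mode can be resonant only at time frequencies $|l|\gtrsim|j|^d$, and there the factor is at most $\exp(C\varepsilon|l|^{1-1/d})$. So we first remove all interactions far from resonance by a contraction. After that the unbounded conjugation costs only a small loss of Gevrey radius. At the endpoint this loss does not shrink along the iteration. We handle it by a Nash–Moser scheme in which the radius plays the role of the Sobolev index.

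Step 1 of §3 is taken from [2], and Step 4 is a standard reducibility scheme like the one used there. Trading a large variable coefficient against decay in $l$ is the idea of Kuksin's lemma [11]. Eliminating far-from-resonance modes is a device from renormalization [10]. The iteration and the counterterm follow Moser [12]. Bounemoura [5] showed that $(A_s)$ is optimal for linearizing Gevrey vector fields on tori. Theorem 2(i) uses the sign-change mechanism familiar from global hypoellipticity, see for example [7].

## 2. Function spaces

Put $\alpha=1/s\in[1-\frac1d,1)$. For a vector $\xi$, let $|\xi|$ be its $\ell^1$ norm, $[\xi]=|\xi|^\alpha$ and $\langle\xi\rangle=\max(1,|\xi|)$. Fix $\sigma_*>0$, to be chosen in §4, and put $\sigma_0=\alpha\sigma_*$.

A *weight* is a Lipschitz function $w$ on $[0,\infty)$ with $w(0)=0$ and $\sigma_0\le w'\le\sigma_*$. A number $\sigma$ is identified with the function $t\mapsto\sigma t$. Thus $w-\eta$ means $t\mapsto w(t)-\eta t$.

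All objects may depend on a parameter in a metric space $P$. For $z:P\to\mathbb C$ put $|z|_P=\sup|z|+\operatorname{Lip}z$. This is a Banach algebra norm, and
$$|1/z|_P\le(\inf|z|)^{-1}+(\inf|z|)^{-2}\operatorname{Lip}z.\tag{2.1}$$
The frequency parameter is a function $\lambda:P\to\Lambda$ with $\operatorname{Lip}\lambda\le\gamma$. For $u=\sum u_\xi e^{\mathrm i\xi\cdot(\varphi,x)}$, with $\xi=(l,j)$, put
$$\|u\|_w=\sum_\xi|u_\xi|_P\,e^{w([\xi])}.$$
For vectors we take the maximum over components.

**Convention.** Constants $C,\delta$ may depend on $d,\nu,s,\bar\omega,f,u_*,\sigma_*$ and on fixed losses such as $\eta$. They never depend on the weight, on $P$, on $\gamma$ or on $\varepsilon$.

If $|\xi'|\le|\xi|$, concavity gives $[\xi+\xi']\le[\xi]+\alpha[\xi']$. Hence $w([\xi+\xi'])\le w([\xi])+\sigma_0[\xi']$, and
$$\|uv\|_w\le\|u\|_w\|v\|_w,\qquad \|uv\|_w\le\|u\|_w\|v\|_{\sigma_0}+\|u\|_{\sigma_0}\|v\|_w.\tag{2.2}$$
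Let $(\omega\cdot\partial_\varphi)^{-1}$ vanish on the modes $l=0$. Let $\Pi_N$ be the projection on $[\xi]\le N$, and $\Pi_N^\perp=I-\Pi_N$. For each $\eta>0$ and each fixed derivative $\partial^\beta$ we have, using $(A_s)$,
$$\|\partial^\beta u\|_{w-\eta}+\|(\omega\cdot\partial_\varphi)^{-1}u\|_{w-\eta}\le C\|u\|_w,\tag{2.3}$$
$$\|\Pi_Nu\|_{w+\eta}\le e^{\eta N}\|u\|_w,\qquad\|\Pi_N^\perp u\|_{w-\eta}\le e^{-\eta N}\|u\|_w.\tag{2.4}$$

**Lemma 4.** *For each $\eta>0$ there are $\delta,C>0$ such that the following holds. Let $w$ and $w-\eta$ be weights, and let $v$ be a real vector function with $\|v\|_w\le\delta$.*

*(i) $\|e^{\mathrm i\zeta\cdot v}\|_{w-\eta}\le Ce^{\eta[\zeta]}$ for every real vector $\zeta$.*

*(ii) If $g(\varphi,x,z)=\sum_\zeta g_\zeta(\varphi,x)e^{\mathrm i\zeta\cdot z}$, then $\|g(\cdot,\cdot,v)\|_{w-\eta}\le C\sum_\zeta\|g_\zeta\|_{\sigma_*}e^{\sigma_*[\zeta]}$.*

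*(iii) If $v$ has $\nu+1$ components, then $\chi=\mathrm{id}+v$ is a diffeomorphism of $\mathbb T^{\nu+1}$, and $\|h\circ\chi^{\pm1}\|_{w-\eta}\le C\|h\|_w$.*

*Proof.* (i) Replacing $v$ by $\zeta\cdot v/|\zeta|$, we must estimate $e^{\mathrm itv}$ for scalar $v$ and $t=|\zeta|$. By (2.2) we may assume $t\ge2$. Put $N=1+(\eta^{-1}\log t)^{1/\alpha}$. Write $v=v^\flat+v^\sharp$, where $v^\flat$ contains the modes $|\xi|\le N$. Then $t\|v^\sharp\|_{w-\eta}\le1$, so $\|e^{\mathrm itv^\sharp}\|_{w-\eta}\le e$.

Let $0\le r\le1/N$. On the complex strip of half-width $r$ we have $|v^\flat|_P\le e\delta\le1$ and
$$|\operatorname{Im}v^\flat|\le\sum_{|\xi|\le N}|v_\xi|(e^{r|\xi|}-1)\le C_1\delta r,\qquad C_1=2\sup_\xi|\xi|e^{-\sigma_0[\xi]}.$$
So $|e^{\mathrm itv^\flat}|_P\le(1+t)e^{C_1\delta tr}$ at each point of the strip. Shifting contours, the Fourier coefficients $c_\xi$ of $e^{\mathrm itv^\flat}$ satisfy
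$$|c_\xi|_P\le(1+t)e^{r(C_1\delta t-|\xi|)}.$$
Put $N'=\max\{2C_1\delta t,(4\sigma_*N)^{1/(1-\alpha)}\}$. For $|\xi|\le N'$ take $r=0$. For $|\xi|>N'$ take $r=1/N$, which gives $|c_\xi|_Pe^{\sigma_*[\xi]}\le(1+t)e^{-|\xi|/(4N)}$. Therefore
$$\|e^{\mathrm itv^\flat}\|_{\sigma_*}\le Ct\big((1+N')^{\nu+1}e^{\sigma_*(N')^\alpha}+N^{\nu+1}\big).$$
Choose $\delta$ with $\sigma_*(2C_1\delta)^\alpha\le\eta/2$. Since $N$ grows like a power of $\log t$, the right side is at most $Ce^{\eta t^\alpha}$. Now use (2.2).

(ii) This follows from (i) and (2.2), since $\eta\le\sigma_*$.

(iii) The map $\chi$ is $C^1$-close to the identity, so it is a diffeomorphism. Write $y=(\varphi,x)$. The bound for $h\circ\chi=\sum h_\xi e^{\mathrm i\xi\cdot y}e^{\mathrm i\xi\cdot v}$ follows from (i). By a change of variables, the $\xi$-th Fourier coefficient of $h\circ\chi^{-1}$ equals the $\xi$-th coefficient of $h\det(D\chi)e^{-\mathrm i\xi\cdot v}$. Estimate this product in $\|\cdot\|_{w-\eta/3}$, using (i) with $\eta/3$. The coefficient is then at most $C\|h\|_we^{-w([\xi])+2\eta[\xi]/3}$ in the norm $|\cdot|_P$. Summing over $\xi$ with the weight $w-\eta$ finishes the proof. ∎

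## 3. The linearized operator

Consider
$$L=\omega\cdot\partial_\varphi+\partial_x^d+\sum_{r=0}^da_r(\varphi,x)\partial_x^r$$
with arbitrary small real coefficients $a=(a_0,\dots,a_d)$. Fix $\eta\in(0,\sigma_*-\sigma_0)$. Call a family $(\lambda,a)$ over $P$ *$w$-admissible* if $w$ and $w-\eta$ are weights, $\operatorname{Lip}\lambda\le\gamma$, and
$$\theta:=\|a\|_w\le\delta\gamma .$$

**Proposition 5.** *There are $\delta,C>0$ such that for each $\gamma\in(0,\frac14]$ there exist a set $\mathcal G$ of pairs $(\lambda,a)$ and real linear operators $T=T(\lambda,a)$, for $(\lambda,a)\in\mathcal G$, with the properties below. Neither $\mathcal G$ nor $T$ depends on $w$ or $P$.*

*(i) If a $w$-admissible family takes values in $\mathcal G$ and $\|g\|_w<\infty$, then $LTg-g$ is independent of $(\varphi,x)$, and*
$$\|Tg\|_{w-\eta}\le C\gamma^{-1}\|g\|_w .$$

*(ii) Let $P\subset\Lambda\times\{0,1,\dots,\infty\}$ carry the metric $\gamma^{-1}|\lambda-\lambda'|+|2^{-n}-2^{-n'}|$, and let $(\lambda,a(\lambda,n))$ be $w$-admissible. Then there is an open set $\mathcal O\subset\mathbb R$ with $|\mathcal O|\le C\gamma$ such that $(\lambda,a(\lambda,n))\in\mathcal G$ whenever $(\lambda,n)\in P$ and $\lambda\notin\mathcal O$.*

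The proof occupies this section. Put
$$\kappa=\eta/5,\quad w_i=w-i\kappa,\quad \tau=\nu+2,\quad K=1+6|\bar\omega|,\quad\rho=\frac{\kappa}{3K},\quad D_{jk}=|j^d-k^d|.$$
For $j\ne k$, since $d$ is odd and $\alpha\ge1-1/d$,
$$\max(\langle j\rangle,\langle k\rangle)^{d-1}\le D_{jk},\qquad \max(\langle j\rangle,\langle k\rangle)^{d-2}\le D_{jk}^\alpha,\qquad|j^{d-1}-k^{d-1}|\le D_{jk}^\alpha.\tag{3.1}$$
The first inequality is elementary. The second follows from it because $d(d-2)\le(d-1)^2$. The third follows from the subadditivity of $t^{1-1/d}$. The restriction $s\le d/(d-1)$ is used only through (3.1).

### Step 1. Changes of variables

Define
$$b(\varphi)=\big(\mathsf M_x(1+a_d)^{-1/d}\big)^{-d},\qquad\beta=\partial_x^{-1}\Big(\big(\tfrac b{1+a_d}\big)^{1/d}-1\Big),\qquad\mathcal Ah=h(\varphi,x+\beta),$$
where $\partial_x^{-1}$ is the primitive with zero $x$-mean. Since $(1+a_d)(1+\beta_x)^d=b$,
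$$\mathcal A^{-1}L\mathcal A=\omega\cdot\partial_\varphi+b(\varphi)\partial_x^d+\sum_{r<d}b_r\partial_x^r .$$
Here $\mathcal Ab_r$ is a polynomial, without constant term, in the components of $a$, the $x$-derivatives of $\beta$, and $\omega\cdot\partial_\varphi\beta$.

Next put
$$\bar b=\mathsf Mb,\qquad \psi=(\bar\omega\cdot\partial_\varphi)^{-1}(b/\bar b-1),\qquad \mathcal Bh=h(\varphi+\bar\omega\psi(\varphi),x).$$
Then $\omega\cdot\partial_\varphi\mathcal B=(b/\bar b)\,\mathcal B\,\omega\cdot\partial_\varphi$. Hence
$$\mathcal B^{-1}(\bar b/b)\mathcal A^{-1}L\mathcal A\mathcal B=L_0+\sum_{r<d}\tilde b_r\partial_x^r,\qquad L_0=\omega\cdot\partial_\varphi+\bar b\,\partial_x^d,\quad\tilde b_r=\mathcal B^{-1}(\bar b\,b_r/b).$$

Finally put $p=\mathsf M_x\tilde b_{d-1}$ and $v=\exp\big(-(d\bar b)^{-1}\partial_x^{-1}(\tilde b_{d-1}-p)\big)$. Conjugation by $v$ changes the coefficient of $\partial_x^{d-1}$ into $\tilde b_{d-1}+d\bar b\,v_x/v=p$. With the operators $U_1=\mathcal A(b/\bar b)\mathcal Bv$ and $U_2=\mathcal A\mathcal Bv$ we obtain
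$$LU_2=U_1L_1,\qquad L_1=L_0+Q+R,\qquad Q=p(\varphi)\partial_x^{d-1},\quad R=\sum_{r\le d-2}c_r(\varphi,x)\partial_x^r.\tag{3.2}$$

These formulas involve convergent power series in a Banach algebra and a fixed number of applications of (2.3) and Lemma 4(iii). Give each application a small enough fraction of the loss $\kappa$. Then
$$|\bar b-1|_P+\|p\|_{w_1}+\|c_r\|_{w_1}+\|U_1^{-1}1-1\|_{w_1}\le C\theta,$$
$$\|U_1^{-1}g\|_{w_1}\le C\|g\|_w,\qquad\|U_2h\|_{w_5}\le C\|h\|_{w_4}.$$

### Step 2. Removing interactions far from resonance

Write $h=\sum_jh_j(\varphi)e^{\mathrm ijx}$. We use operators of the form $(Ah)_j=\sum_kA_{jk}(\varphi)h_k$, and denote the Fourier coefficients of $A_{jk}$ by $A_{jk}(l)$. Let $J=\operatorname{diag}\langle j\rangle$ and
$$|A|=\sup_k\sum_{j,l}|A_{jk}(l)|_P\,e^{w_1([(l,j-k)])},\qquad|A|'=|AJ^{2-d}|.$$
The first is a Banach algebra norm, and $\|Ah\|_{w_1}\le|A|\,\|h\|_{w_1}$. By Step 1, $|R|'+|QJ^{1-d}|\le C\theta$.

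Call $(l,j,k)$ *far* if $D_{jk}>K|l|$, and *near* otherwise. All triples with $j=k$ are near. For a far triple, the number
$$\Delta_{ljk}=\mathrm i\omega\cdot l+\bar b\big((\mathrm ij)^d-(\mathrm ik)^d\big)$$
has modulus at least $D_{jk}/2$ and Lipschitz constant at most $D_{jk}$. So (2.1) gives
$$|1/\Delta_{ljk}|_P\le6/D_{jk}.\tag{3.3}$$

For a matrix $Y$, let $\mathcal NY$ be its near part. Let $\Gamma Y$ have entries $-Y_{jk}(l)/\Delta_{ljk}$ on far triples and $0$ on near ones. Then the commutator with $L_0$ is $[L_0,\Gamma Y]=\mathcal NY-Y$. By (3.1) and (3.3),
$$|J^{d-1}\Gamma Y|'+|(\Gamma Y)J^{d-1}|'+|\Gamma Y|\le C|Y|'.$$

Consider the equation
$$Y=R+(Q+R)\Gamma Y-(\Gamma Y)(Q+\mathcal NY).\tag{3.4}$$
Since $Q$ commutes with $J$, the terms linear in $Y$ on the right have $|\cdot|'$-norm at most $C\theta|Y|'$. Also $|(\Gamma Y)\mathcal N\tilde Y|'\le C|Y|'|\tilde Y|'$. Hence the right side is a contraction on a ball of radius $C\theta$, and its iterates starting from $0$ converge to a solution $Y$.

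Put $\Psi=\Gamma Y$ and $Z=\mathcal NY$. Then $|\Psi|+|Z|'\le C\theta$, so $I+\Psi$ is invertible. Equation (3.4) and $[L_0,\Psi]=Z-Y$ give
$$L_1(I+\Psi)=(I+\Psi)L_2,\qquad L_2=L_0+Q+Z.$$
What we have gained is the support property
$$Z_{jk}(l)\ne0\ \Longrightarrow\ D_{jk}\le K|l|.\tag{3.5}$$

### Step 3. The unbounded conjugation

Put
$$q_j=(\mathrm ij)^{d-1}p+Z_{jj},\qquad B_j=(\omega\cdot\partial_\varphi)^{-1}q_j,\qquad E=\operatorname{diag}(e^{-B_j(\varphi)}).$$
By (3.1) and (2.3),
$$\|q_j-q_k\|_{w_1}+\|B_j-B_k\|_{w_2}\le C\theta D_{jk}^\alpha,\qquad\|q_0\|_{w_1}+\|B_0\|_{w_2}\le C\theta.\tag{3.6}$$
Decreasing $\delta$, we get
$$\|e^{B_j-B_k}\|_{w_2}\le e^{\rho D_{jk}^\alpha/4},\qquad\|e^{\pm B_j}\|_{w_2}\le2e^{\rho|j|^{d\alpha}/4}.\tag{3.7}$$
A direct computation gives
$$L_2E=EL_3,\qquad L_3=\omega\cdot\partial_\varphi+\operatorname{diag}(\mu_j^0)+S,\qquad\mu_j^0=\bar b(\mathrm ij)^d+\mathsf Mq_j,$$
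where $S_{jj}=0$ and $S_{jk}=e^{B_j-B_k}Z_{jk}$ for $j\ne k$.

For $i=2,3,4$ and $0\le\varrho\le\rho$ define
$$\|h\|_{i,\varrho}=\sum_je^{\varrho|j|^{d\alpha}}\|h_j\|_{w_i},\qquad|A|_i=\sup_k\sum_je^{\rho D_{jk}^\alpha}\|A_{jk}\|_{w_i}.$$
The function $D_{jk}^\alpha$ is a metric on $\mathbb Z$, and $D_{j0}^\alpha=|j|^{d\alpha}$. So $|\cdot|_i$ is a Banach algebra norm, and (2.2) and (3.7) give
$$|AA'|_2\le|A|_2|A'|_3+|A|_3|A'|_2,\tag{3.8}$$
$$\|Ah\|_{i,\varrho}\le|A|_i\|h\|_{i,\varrho},\qquad\|E^{\pm1}h\|_{i,\varrho-\rho/4}\le2\|h\|_{i,\varrho}\quad(\varrho\ge\rho/4).\tag{3.9}$$
If $j\ne k$ and $Z_{jk}(l)\ne0$, then (3.1) and (3.5) give
$$\langle k\rangle^{d-2}e^{2\rho D_{jk}^\alpha}\le Ce^{3\rho D_{jk}^\alpha}\le Ce^{\kappa[l]}.$$
Together with (3.7) this proves the key estimate
$$|S|_2\le\sup_k\sum_{j\neq k}e^{2\rho D_{jk}^\alpha}\|Z_{jk}\|_{w_2}\le C|Z|'\le C\theta=:\theta_1.$$

### Step 4. Diagonalization

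Put $N_m=6\kappa^{-1}(3/2)^m$, $P_0=P$ and $S_0=S$. Suppose that the operator $\omega\cdot\partial_\varphi+\operatorname{diag}(\mu_j^m)+S_m$ is defined on $P_m$. Let $P_{m+1}\subset P_m$ be the set where, for all $l,j,k$,
$$|\mathrm i\omega\cdot l+\mu_j^m-\mu_k^m|\ge\gamma D_{jk}\langle l\rangle^{-\tau},\qquad|\mathrm i\omega\cdot l+\mu_j^m|\ge\gamma|j|^d\langle l\rangle^{-\tau}.\tag{3.10}$$
On $P_{m+1}$ define
$$(X_m)_{jk}(l)=-\frac{(S_m)_{jk}(l)}{\mathrm i\omega\cdot l+\mu_j^m-\mu_k^m}\quad\text{if }[l]\le N_m\text{ and }(l,j-k)\ne0,$$
with all other entries zero. Put $\bar S_m=\operatorname{diag}(\mathsf M(S_m)_{jj})$ and
$$\mu_j^{m+1}=\mu_j^m+\mathsf M(S_m)_{jj},\qquad S_{m+1}=(I+X_m)^{-1}\big(\Pi_{N_m}^\perp S_m+S_mX_m-X_m\bar S_m\big),$$
where the projection acts on each entry as a function of $\varphi$. Then $I+X_m$ conjugates the $m$-th operator to the next one.

Let $\mathsf H_m=|S_m|_2$ and $\mathsf h_m=|S_m|_3$, with norms taken over $P_m$. We prove by induction that
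$$\mathsf H_m\le2\theta_1,\qquad\mathsf h_m\le e^3\theta_1e^{-\kappa N_m/2}.\tag{3.11}$$
This holds for $m=0$. Write $\mu_j^m=(\mathrm ij)^d+e_j^m$. As long as (3.11) holds, summing the increments and using (3.6) gives
$$|e_j^m|_{P_m}\le C\theta\langle j\rangle^d,\qquad|e_j^m-e_k^m|_{P_m}\le C\theta D_{jk},\qquad|e_j^{m'}-e_j^m|_{P_{m'}}\le C\theta2^{-m}\quad(m'\ge m).\tag{3.12}$$

For $j\ne k$ the divisor in $X_m$ therefore has Lipschitz constant at most $C\gamma\langle l\rangle D_{jk}$. By (2.1) and (3.10), its inverse has norm at most $C\gamma^{-1}\langle l\rangle^{2\tau+1}$. For $j=k$ the divisor is $\mathrm i\omega\cdot l$, and we use $(A_s)$. Thus
$$|X_m|_i\le A_m|S_m|_i\quad(i=2,3),\qquad A_m=C\gamma^{-1}e^{\kappa N_m/8}.$$
Put $\mathsf t_m=A_m\mathsf h_m$. By (3.11), $\mathsf t_m\le C(\theta/\gamma)e^{-\kappa N_m/4}\le\frac14$.

By (3.8), $|X_m^n|_2\le n\,\mathsf t_m^{n-1}|X_m|_2$. So the Neumann series gives $|(I+X_m)^{-1}-I|_i\le2|X_m|_i$ for $i=2,3$. Using (3.8) and (2.4) we obtain
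$$\mathsf H_{m+1}\le(1+C\mathsf t_m)\mathsf H_m,$$
$$\mathsf h_{m+1}\le2e^{-\kappa N_m}\mathsf H_m+4\mathsf t_m\mathsf h_m\le(4+C\theta/\gamma)\,\theta_1e^{-3\kappa N_m/4}.$$
Since $\sum\mathsf t_m\le C\theta/\gamma$, this proves (3.11) for $m+1$ if $\delta$ is small.

On $P_\infty=\bigcap P_m$, the limits $\mu_j=\lim\mu_j^m$ and $\Phi=\lim(I+X_0)\cdots(I+X_m)$ exist. Passing to the limit entry by entry,
$$L_3\Phi=\Phi\big(\omega\cdot\partial_\varphi+\operatorname{diag}\mu_j\big),\qquad|\Phi^{\pm1}-I|_3\le C\theta/\gamma .$$
The $\mu_j$ satisfy (3.10) and (3.12). Every construction above preserves the reality condition $\overline{A_{jk}(l)}=A_{-j,-k}(-l)$. Hence $\overline{\mu_j}=\mu_{-j}$, and $\mu_0$ is real.

Define $\mathcal G$ as the set of pairs $(\lambda,a)$ that are $(\sigma_0+\eta)$-admissible as one-point families and satisfy (3.10) for every $m$. All our formulas are pointwise in $(\lambda,a)$ and do not involve $w$. So, for any admissible family, $P_\infty$ is exactly the set where $(\lambda,a)\in\mathcal G$.

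### Step 5. Proof of (i)

Assume $P=P_\infty$. Put $g_1=(I+\Psi)^{-1}U_1^{-1}g$, so that $\|g_1\|_{w_1}\le C\|g\|_w$. We must solve $L_2h=g_1$. We cannot apply $E^{-1}$ to $g_1$, so we first remove its far modes.

Let $\Pi^{\rm far}$ be the projection on the modes $|j|^d>K|l|$, and let $G=L_0^{-1}\Pi^{\rm far}$. By (3.3) with $k=0$, $\|J^dGy\|_{w_1}\le6\|y\|_{w_1}$. Hence $(Q+Z)G$ has operator norm at most $C\theta$. Define
$$y=\big(I+(Q+Z)G\big)^{-1}g_1,\qquad g_2=(I-\Pi^{\rm far})y.$$
Then $L_2Gy=g_1-g_2$. On the support of $g_2$ we have $\rho|j|^{d\alpha}\le\kappa[l]$, so $\|g_2\|_{2,\rho}\le\|y\|_{w_1}\le C\|g\|_w$. By (3.9), the function $g_3=\Phi^{-1}E^{-1}g_2$ satisfies $\|g_3\|_{3,3\rho/4}\le C\|g\|_w$.

Put
$$\ell(g)=\mathsf Mg_3,\qquad h_3=\sum_{(l,j)\ne0}\frac{(g_3)_{lj}}{\mathrm i\omega\cdot l+\mu_j}\,e^{\mathrm i(l\cdot\varphi+jx)}.$$
Each inverse divisor has $|\cdot|_P$-norm at most $C\gamma^{-1}e^{\kappa[l]}$. For $j\ne0$ this follows from (2.1), (3.10) and (3.12). For $j=0$ it follows from (2.1) and $(A_s)$, because $\mu_0$ is real and so $|\mathrm i\omega\cdot l+\mu_0|\ge|\omega\cdot l|$. Thus $\|h_3\|_{4,3\rho/4}\le C\gamma^{-1}\|g\|_w$.

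Define
$$T_0g=U_2(I+\Psi)(Gy+E\Phi h_3).$$
Since $w_4([(l,j)])\le w_4([l])+\sigma_*|j|^\alpha$, we have $\|\cdot\|_{w_4}\le C\|\cdot\|_{4,\rho/2}$. With (3.9) and Step 1, this gives $\|T_0g\|_{w_5}\le C\gamma^{-1}\|g\|_w$. The conjugation identities show that $LT_0g=g$ whenever $\ell(g)=0$.

The functional $\ell$ is linear, and $|\ell(g)|_P\le C\|g\|_w$. For $g=1$, each of $g_1,y,g_2,g_3$ differs from $1$ by $O(\theta/\gamma)$ in the norm in which it was estimated. Here we use $\Pi^{\rm far}1=0$ and $E^{-1}1=e^{B_0}$. So $|\ell(1)-1|_P\le\frac12$, and
$$Tg=T_0\big(g-\ell(g)/\ell(1)\big)$$
has the required properties.

### Step 6. Proof of (ii)

Fix $l$ and $j\ne k$. Call $(\lambda,n,m)$ a *violation* if $(\lambda,n)\in P_m$ and the first inequality in (3.10) fails there. If a violation exists, (3.12) and $\gamma\le\frac14$ give $|\lambda\bar\omega\cdot l|\ge D_{jk}/2$. Hence
$$|\bar\omega\cdot l|\ge D_{jk}/3.\tag{3.13}$$
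In particular $l\ne0$ and $j^2,k^2\le C|l|$. So at most $C|l|$ pairs $(j,k)$ occur for each $l$.

Let $n_0$ be the least nonnegative integer with $2^{-n_0}\le|l|^{-\tau}$. Divide the violations into $(n_0+1)^2$ classes according to the values of $\min(n,n_0)$ and $\min(m,n_0)$. Take two violations $(\lambda,n,m)$ and $(\lambda',n',m')$ in one class, with $m\le m'$. Both parameter points lie in $P_m$. Subtracting the two divisors and using (3.12),
$$|\bar\omega\cdot l|\,|\lambda-\lambda'|\le2\gamma D_{jk}|l|^{-\tau}+C\theta D_{jk}\big(\gamma^{-1}|\lambda-\lambda'|+|l|^{-\tau}\big).$$
By (3.13) and the smallness of $\theta/\gamma$, this gives $|\lambda-\lambda'|\le C\gamma|l|^{-\tau}$. So the values of $\lambda$ in each class lie in one open interval of length $C\gamma|l|^{-\tau}$.

The second inequality in (3.10) is treated in the same way, with $|j|^d$ in place of $D_{jk}$. The union $\mathcal O$ of all these intervals satisfies
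$$|\mathcal O|\le C\gamma\sum_{l\ne0}|l|^{1-\tau}\log^2(2+|l|)\le C\gamma .$$
This completes the proof of Proposition 5. ∎

## 4. Proof of Theorem 1

### Setting

Translating $z_0$, we may assume $u_*=0$. In case (c) put $f^\circ=f/\mathsf Mf_{z_0}[0]$. In all other cases put $f^\circ=z_0$. Then $\mathsf Mf^\circ[0]=0$ and $\mathsf Mf^\circ_{z_0}[0]=1$.

Since $s>1$, there is a $G^s$ cutoff in $z$ that is even in each $z_r$, equal to $1$ near $0$, and supported in $(-\pi,\pi)^{d+1}$. Multiply $f$ and $f^\circ$ by it and extend them periodically in $z$. This does not change $f[u]$ or $f^\circ[u]$ for small $u$. The Fourier coefficients of a periodic $G^s$ function are $O(e^{-c[\xi]-c[\zeta]})$ for some $c>0$. Fix $0<\sigma_*<c$. Then Lemma 4(ii) applies to $f$, $f^\circ$ and their $z$-derivatives of order at most two.

Put
$$\eta=\frac{\sigma_*-\sigma_0}{33},\qquad\sigma=\sigma_0+3\eta=\sigma_*-30\eta,\qquad\varepsilon_1=\varepsilon/\gamma,\qquad\mathcal D=\omega\cdot\partial_\varphi+\partial_x^d,$$
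$$F(u)=\gamma^{-1}\big(\mathcal Du+\varepsilon(I-\mathsf M)f[u]\big)+\mathsf Mf^\circ[u],\qquad\|u\|_w^*=\|u\|_w+\gamma^{-1}\|\mathcal Du\|_w .$$
The starred norms also satisfy (2.4). The equation $F(u)=0$ means that
$$\mathcal Du+\varepsilon f[u]=\varepsilon\mathsf Mf[u]\qquad\text{and}\qquad\mathsf Mf^\circ[u]=0 .$$
With $f^\circ=z_0$ this is the last assertion of Theorem 1. The constant $\mathsf Mf[u]$ vanishes in case (b) by hypothesis, and in case (c) by the choice of $f^\circ$. In case (a) it vanishes if $u$ is even, because $f[u]$ is then odd. So it suffices to find a small zero of $F$, which is even in case (a).

### Estimates for $F$ and a right inverse of $F'$

Let $w$ be a weight with $w'\ge\sigma$. Let $u$ be real with $\|u\|_w\le\delta_1$, where $\delta_1$ is a small constant, and put $a_r(u)=\varepsilon f_{z_r}[u]$. By (2.2), (2.3) and Lemma 4(ii),
$$\begin{gathered}\|a(u)\|_{w-\eta}\le C\varepsilon,\qquad\|F'(u)h\|_{w-\eta}\le C\|h\|_w^*,\\ \|F''(u)[h,h]\|_{w-\eta}\le C\|h\|_w^2,\qquad\|F(u)\|_{w-\eta}\le C(\varepsilon_1+\|u\|_w^*).\end{gathered}\tag{4.1}$$
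The last bound follows from the second and from $\|F(0)\|_{\sigma_*}\le C\varepsilon_1$. For small $\varepsilon_1$ the family $(\lambda,a(u))$ is $(w-\eta)$-admissible. With $L$ as in §3,
$$F'(u)h=\gamma^{-1}(I-\mathsf M)Lh+\mathsf n(h),\qquad\mathsf n(h)=\mathsf M\sum_rf^\circ_{z_r}[u]\,\partial_x^rh .$$

Suppose that $(\lambda,a(u))$ takes values in $\mathcal G$. Put $h^\circ=1-Ta_0$. Since $L1=a_0$, the function $Lh^\circ$ is constant. Moreover $\|h^\circ-1\|_{w-2\eta}\le C\varepsilon_1$, so $|\mathsf n(h^\circ)-1|_P\le C(\varepsilon_1+\delta_1)\le\frac12$. Therefore
$$\mathcal Ty=\gamma Ty+\frac{\mathsf My-\mathsf n(\gamma Ty)}{\mathsf n(h^\circ)}\,h^\circ$$
satisfies $F'(u)\mathcal Ty=y$ and $\|\mathcal Ty\|_{w-2\eta}\le C\|y\|_{w-\eta}$. For $h=\mathcal Ty$ we also have
$$\gamma^{-1}\mathcal Dh=(I-\mathsf M)\Big(y-\gamma^{-1}\sum_r a_r\partial_x^rh\Big).$$
Hence
$$\|\mathcal Ty\|^*_{w-3\eta}\le C\|y\|_{w-\eta}.\tag{4.2}$$
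Neither $\mathcal T$ nor $C$ depends on $w$.

### Iteration

Let $N_n=N_0(3/2)^n$, with a new constant $N_0$ chosen below. Start from $u_0=0$ and $\Lambda_0=\Lambda$. Given $u_n$ on $\Lambda_n$, define
$$\Lambda_{n+1}=\{\lambda\in\Lambda_n:(\lambda,a(u_n(\lambda)))\in\mathcal G\},\qquad h_n=-\mathcal TF(u_n),\qquad u_{n+1}=u_n+\Pi_{N_n}h_n .$$
Here $\mathcal T$ is taken at $u_n$. Each $\Lambda_n$ carries the metric $\gamma^{-1}|\lambda-\lambda'|$.

In case (a) we replace $h_n$ by its even part. To see that this is allowed, put $\mathcal Su=u(-\varphi,-x)$ and $\tilde{\mathcal S}y=\mathsf My-\mathcal S(I-\mathsf M)y$. Reversibility gives $F(\mathcal Su)=\tilde{\mathcal S}F(u)$. So if $u_n$ is even, then $\mathcal Sh_n$ also solves $F'(u_n)h=-F(u_n)$. Taking the even part does not increase any norm.

We claim that, for a suitable constant $A\ge1$,
$$\|u_n\|^*_{\sigma_*}\le A\varepsilon_1e^{8\eta N_n},\qquad\|F(u_n)\|_{\sigma-\eta}\le A\varepsilon_1e^{-12\eta N_n},\tag{4.3}$$
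$$\|u_{n+1}-u_n\|^*_\sigma\le A\varepsilon_1e^{-8\eta N_n}.\tag{4.4}$$
The constants $C$ below do not depend on $A$ or $N_0$. First choose $N_0$ so that $e^{\eta N_0}$ is large compared with them and $\sum_n2^ne^{-8\eta N_n}\le1$. Then choose $A$ so that (4.3) holds for $n=0$. Finally take $\varepsilon_1$ so small that $A\varepsilon_1$ is small.

Assume (4.3) for $n$, and (4.4) for all smaller indices. Then $\|u_n\|^*_\sigma\le A\varepsilon_1$. Consider the weight
$$w(t)=\max(\sigma t,\ \sigma_*t-8\eta N_n).$$
It satisfies
$$\|u_n\|^*_w\le\|u_n\|^*_\sigma+e^{-8\eta N_n}\|u_n\|^*_{\sigma_*}\le2A\varepsilon_1 .$$
So (4.1) and (4.2) give $\|h_n\|^*_{w-3\eta}\le CA\varepsilon_1$. Using this, and also (4.2) with the weight $\sigma$, we get
$$\|h_n\|^*_{\sigma_*-3\eta}\le CA\varepsilon_1e^{8\eta N_n},\qquad\|h_n\|^*_{\sigma-3\eta}\le CA\varepsilon_1e^{-12\eta N_n}.$$
By (2.4),
$$\|\Pi_{N_n}h_n\|^*_{\sigma_*}\le CA\varepsilon_1e^{11\eta N_n},\qquad\|\Pi_{N_n}h_n\|^*_\sigma\le CA\varepsilon_1e^{-9\eta N_n},\qquad\|\Pi_{N_n}^\perp h_n\|^*_\sigma\le CA\varepsilon_1e^{-19\eta N_n}.$$
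The first bound gives the first part of (4.3) for $n+1$, since $8N_{n+1}=12N_n$. The second gives (4.4).

By Taylor's formula, $F(u_{n+1})$ equals $-F'(u_n)\Pi_{N_n}^\perp h_n$ plus a remainder quadratic in $\Pi_{N_n}h_n$. So (4.1) gives
$$\|F(u_{n+1})\|_{\sigma-\eta}\le CA\varepsilon_1e^{-19\eta N_n}+C(A\varepsilon_1)^2e^{-18\eta N_n}\le A\varepsilon_1e^{-12\eta N_{n+1}}.$$
This closes the induction. On $\Lambda_\infty=\bigcap\Lambda_n$, the limit $u_\infty=\lim u_n$ satisfies $F(u_\infty)=0$ and $\|u_\infty\|_\sigma\le A\varepsilon/\gamma$.

### Measure

Let $P=\{(\lambda,n):0\le n\le\infty,\ \lambda\in\Lambda_n\}$, with the metric of Proposition 5(ii). On $P$ put
$$u(\lambda,n)=u_n(\lambda)=\sum_{i\ge0}\mathbf 1_{n>i}\,(u_{i+1}-u_i)(\lambda).$$
If $n\le i<n'$, then $|2^{-n}-2^{-n'}|\ge2^{-i-1}$. So the norm of the $i$-th term over $P$ is at most $2^{i+2}$ times the norm of $u_{i+1}-u_i$ over $\Lambda_{i+1}$. By (4.4), $\|u\|_\sigma\le4A\varepsilon_1$ over $P$.

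By (4.1), the family $(\lambda,a(u))$ is $(\sigma-\eta)$-admissible over $P$. Let $\mathcal O$ be the set given by Proposition 5(ii), and put $\mathcal C=\Lambda\setminus\mathcal O$. By induction, $\mathcal C\subset\Lambda_n$ for every $n$. This proves Theorem 1. Taking $n=\infty$ also shows that $(\lambda,a(u_\infty))\in\mathcal G$ for $\lambda\in\mathcal C$. ∎

## 5. Proof of Theorem 2

**(i)** Put $\varsigma=\mathrm i^{d-1}\in\{\pm1\}$, and let $\mathcal I$ be the compact interval $\{\varsigma/(\lambda\bar\omega_1):\lambda\in\Lambda\}$. Since $\sum1/(j\log j)=\infty$, there are points $y_j\in\mathcal I$, $j\ge2$, such that every $y\in\mathcal I$ satisfies
$$|y-y_j|\le\frac1{j\log j}\quad\text{for infinitely many }j.\tag{5.1}$$
Let $l_j$ be an integer nearest to $-y_jj^d$, and put
$$g=\sum_{j\ge2}g_j\sin(l_j\varphi_1+jx),\qquad g_j=\exp\big(-j^{d-1}/\log j\big).$$
Since $|l_j|+j\le Cj^d$, we have $g\in G^s$ whenever $d/s<d-1$. The stated symmetry and mean properties are clear.

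Suppose that $u$ is a distribution solution for some $\varepsilon>0$ and $\lambda\in\Lambda$. Average $u$ over $\varphi_2,\dots,\varphi_\nu$, and let $U_j(t)$, with $t=\varphi_1$, be the $j$-th Fourier coefficient in $x$ of the result. Put $y=\varsigma/\omega_1\in\mathcal I$. For $j\ge2$,
$$U_j'+(\mathrm iA+b\sin t)U_j=c\,e^{\mathrm il_jt},\qquad A=yj^d,\quad b=\varepsilon yj^{d-1},\quad c=\frac{\varepsilon g_j}{2\mathrm i\omega_1}.\tag{5.2}$$
Since $u$ is a distribution, $\|U_j\|_{H^{-N}}\le Cj^N$ for some integer $N$. Equation (5.2) gives $\|U_j\|_{H^{r+1}}\le C_r(j^d\|U_j\|_{H^r}+1)$ for $r\le0$. After finitely many steps we see that
$$\sup|U_j|\ \text{ grows at most polynomially in }j.\tag{5.3}$$

Translating $t$ by $\pi$ if necessary, we may assume $b=\varepsilon|y|j^{d-1}>0$; this does not change $|c|$. Multiply (5.2) by $e^{\mathrm iAt-b\cos t}$ and integrate over $[0,2\pi]$. With $\mu=|A+l_j|$ we get
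$$e^{-b}\,|e^{2\pi\mathrm iA}-1|\,|U_j(0)|=2|c|\,\Big|\int_0^\pi e^{b\cos t}\cos(\mu t)\,dt\Big|.\tag{5.4}$$
The modified Bessel function $I_\mu$ satisfies, for $b>0$ and $\mu\ge0$ [13, 10.32.4 and 10.25.2],
$$\int_0^\pi e^{b\cos t}\cos(\mu t)\,dt=\pi I_\mu(b)+\sin(\pi\mu)\int_0^\infty e^{-b\cosh t-\mu t}\,dt,\qquad I_\mu(b)\ge\frac{(b/2)^\mu}{\Gamma(\mu+1)}.$$

For the indices $j$ in (5.1) we have $\mu\le\frac12+j^{d-1}/\log j$. So $\mu+1\le b/2$ when such a $j$ is large. Since $\Gamma(\mu+1)\le(\mu+1)^\mu$, we get $I_\mu(b)\ge1$. The integral over $[0,\infty)$ is at most $1/b\le1$. Hence the integral in (5.4) exceeds $1$, and for infinitely many $j$,
$$\sup|U_j|\ge|c|\,e^b=\frac{\varepsilon}{2|\omega_1|}\exp\Big(j^{d-1}\Big(\varepsilon|y|-\frac1{\log j}\Big)\Big).$$
This contradicts (5.3).

**(ii)** If $(A_s)$ fails, there are $\eta>0$ and nonzero $l_n\in\mathbb Z^\nu$, with $|l_n|$ strictly increasing, such that $|\bar\omega\cdot l_n|\le e^{-2\eta|l_n|^{1/s}}$. The function
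$$f=\sum_ne^{-\eta|l_n|^{1/s}}\sin(l_n\cdot\varphi)$$
is reversible and belongs to $G^s$. A solution of (1.1) would satisfy $|\hat u(l_n,0)|\ge\frac\varepsilon3e^{\eta|l_n|^{1/s}}$ for all $n$. This is impossible for a distribution. ∎

## 6. Proof of Theorem 3

Fix $\lambda\in\mathcal C$ and apply §3 to $a=a(u_\infty)$. Put $W=(I+\Psi)E\Phi E^{-1}$. Steps 2–4 give
$$L_1W=W\big(\omega\cdot\partial_\varphi+\operatorname{diag}(\mu_j+\omega\cdot\partial_\varphi B_j)\big).$$
The entries of $E\Phi^{\pm1}E^{-1}$ are $e^{B_k-B_j}(\Phi^{\pm1})_{jk}$. By (3.7), their $\|\cdot\|_{w_3}$-norms are at most $Ce^{-\rho D_{jk}^\alpha/2}\le Ce^{-\rho|j-k|^\alpha/2}$. The entries of $(I+\Psi)^{\pm1}$, and their $\varphi$-derivatives, also decay faster than any power of $|j-k|$. So $W^{\pm1}(\varphi)$ are smooth, uniformly bounded families of operators on every $H^r(\mathbb T)$.

The operators $\mathcal A^{\pm1}(\varphi)$ and the multiplications by $v^{\pm1}$ are also uniformly bounded on $H^r(\mathbb T)$. Along $\varphi=\omega t$, the operator $\mathcal B$ is the change of time $t\mapsto t+\lambda^{-1}\psi(\omega t)$. Together with (3.2), this proves the reduction to (1.2).

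**Case (a).** Here $a_r$ is even for odd $r$ and odd for even $r$. So $\beta$ and $\psi$ are odd, $b$ and $v$ are even, and the coefficients of $L_1$ have the same parities as those of $L$. Thus all entries $Q_{jk}(l)$ and $R_{jk}(l)$ are purely imaginary.

Since $\Delta_{ljk}$ is purely imaginary, the iteration for (3.4) gives imaginary $Z_{jk}(l)$ and real $\Psi_{jk}(l)$. Then $B_j$ has real Fourier coefficients, so $S_{jk}(l)$ and $\mu_j^0$ are imaginary. By induction, $(X_m)_{jk}(l)$ is real, while $(S_m)_{jk}(l)$ and $\mu_j^m$ are imaginary. Hence $\mu_j\in\mathrm i\mathbb R$, and the solutions of (1.2) satisfy
$$|v_j(t)|=|v_j(t_0)|\exp\big(\operatorname{Re}B_j(\omega t_0)-\operatorname{Re}B_j(\omega t)\big).\tag{6.1}$$

**Case (a) with $d=3$.** Since $\Psi_{jj}=0$ and $Q$ is diagonal, (3.4) gives
$$q_j=-j^2p+\mathrm ij\,\mathsf M_xc_1+\mathsf M_xc_0+(R\Psi)_{jj}-(\Psi Z)_{jj}.$$
For $j\ne k$ we have $D_{jk}\ge\langle j\rangle\langle k\rangle$, so (3.3) gives $|J\Psi|\le C\theta$. Also
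$$R\Psi=(RJ^{-1})(J\Psi),\qquad(\Psi Z)_{jj}=\big((J\Psi)(ZJ^{-1})\big)_{jj}.$$
Hence $\|\operatorname{Re}q_j+j^2p\|_{w_1}\le C\theta$, and therefore
$$\sup_{j,\varphi}\big|\operatorname{Re}B_j+j^2(\omega\cdot\partial_\varphi)^{-1}p\big|\le C\theta.\tag{6.2}$$

If $p\equiv0$, then (6.1) and (6.2) give linear stability. Suppose $p\not\equiv0$. Since $p$ is odd, it has zero mean. So $(\omega\cdot\partial_\varphi)^{-1}p$ is not constant along the dense orbit $\varphi=\omega t$. For suitable $t_0<t$, the factor in (6.1) is then at least $c\,e^{cj^2}$ for some $c>0$, and stability fails.

It remains to compute $p$. In Step 1,
$$\mathcal Ab_2=3(1+a_3)(1+\beta_x)\beta_{xx}+a_2(1+\beta_x)^2 .$$
Changing variables and using $(1+a_3)(1+\beta_x)^3=b$, as in [2, §3.3], we get
$$\mathsf M_xb_2=b\,\mathsf M_x\Big(\frac{3\beta_{xx}}{1+\beta_x}+\frac{a_2}{1+a_3}\Big)=b\,\mathsf M_x\frac{a_2}{1+a_3}.$$
Thus $p=\bar b\,\mathcal B^{-1}\mathsf M_x\big(a_2/(1+a_3)\big)$, and $p\equiv0$ is equivalent to (1.3). ∎
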